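\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\inc}{\operatorname{inc}}
\def\R{{\mathbb{R}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Ladder Analysis of Elementary Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We determine which elementary symmetric functions occur in the chromatic symmetric function of the incomparability graph of a (3+1)-free poset. The coefficient of $e_\lambda$ is nonzero exactly when the graph can be partitioned into paths with $\lambda_1,\lambda_2,\ldots$ vertices whose $r$th vertices are pairwise nonadjacent for every $r$. Equivalently, some $P$-array of the conjugate weight admits none of the raising flips from which Ehrhard's crystal is built. This proves the vanishing criterion predicted by Siegl's conjecture on strong $P$-tableaux, and extends it to every (3+1)-free poset.
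\end{abstract}
\maketitle

\section{Introduction}
Stanley and Stembridge conjectured that the chromatic symmetric function of the incomparability graph of a (3+1)-free poset is a nonnegative combination of elementary symmetric functions \cite{SS93},\cite{Sta95}. Guay-Paquet reduced the conjecture to unit interval orders \cite{Gua13}, and Hikita settled that case with a probabilistic formula \cite{Hik24}. Positivity in the quasisymmetric refinement of Shareshian and Wachs \cite{SW16} has since been announced as well \cite{OAI26}.

Once the coefficients are known to be nonnegative, one would like to know which of them are zero. Sagan and Tom found necessary conditions for $e_\lambda$ to occur in terms of independence and clique numbers \cite{ST26}. Hikita's formula decides the question for a unit interval order, but its criterion depends on a natural labeling of the elements. A (3+1)-free poset need not have such a labeling.

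For Schur functions the answer comes from Gasharov's $P$-tableaux \cite{Gas96}. Ehrhard showed that these are the highest weight elements of a crystal on $P$-arrays \cite{Ehr22}. His idea is to compare two consecutive rows of an array through the connected components of their incomparability graph, and to obtain each raising operator by flipping one component. The crystal permits only some of the flips that raise the weight. If we ask that no such flip exist at all, we arrive at the strong $P$-tableaux of Siegl \cite{Sie25}. Siegl conjectured that their number is a lower bound for the elementary coefficients, and showed that the tableaux in Hikita's formula are strong. Together these statements predict that, for a unit interval order, $e_\lambda$ occurs precisely when a strong tableau of the corresponding shape exists.

In this paper we prove that prediction, and we prove it for all (3+1)-free posets. The resulting criterion refers only to the unlabeled incomparability graph. For unit interval orders its necessity is Siegl's observation, and what is new is its sufficiency. For other (3+1)-free posets we prove both directions. We do not prove Siegl's inequality, which is stronger than sufficiency.

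Section \ref{sec: chrom} recalls $P$-arrays and the form of Hikita's theorem that we need. In Section \ref{sec: ladders} we describe the components that Ehrhard flips, and show that an array without raising flips is a system of paths. Section \ref{sec: ties} compares a (3+1)-free poset with nearby unit interval orders and proves that the criterion is necessary. The main construction is in Section \ref{sec: layers}, where we cut the paths of a strong array and reassemble them into layers that can be sorted. The criterion and its consequences are collected in Section \ref{sec: nonvanishing}.

\section{Chromatic Symmetric Functions}\label{sec: chrom}
All graphs and posets are finite. A \textbf{proper coloring} of a graph $G=(V,E)$ assigns positive integers to the vertices so that adjacent vertices receive different values.

\begin{definition}\cite{Sta95}
	The \textbf{chromatic symmetric function} of $G$ is
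	\[X_G=\sum_{\kappa}\prod_{v\in V}x_{\kappa(v)},\]
	where $\kappa$ runs over the proper colorings of $G$.
\end{definition}

For distinct elements of a poset $P$ we write $x\parallel y$ if they are incomparable. These pairs are the edges of the \textbf{incomparability graph} $\inc(P)$. A subset of $P$ is \textbf{connected} if it induces a connected subgraph of $\inc(P)$. The poset is \textbf{(3+1)-free} if no element is incomparable to all three elements of a 3-element chain. We define the integers $c_\lambda(P)$ by
\[X_{\inc(P)}=\sum_\lambda c_\lambda(P)e_\lambda,\]
and we write $\lambda'$ for the conjugate of a partition $\lambda$.

\begin{definition}\cite{Gas96}
	A \textbf{$P$-array} is a sequence of disjoint, possibly empty chains whose union is $P$. The $r$th chain is \textbf{row $r$}, and the sequence of row sizes is the \textbf{weight}.
\end{definition}

Giving color $r$ to row $r$ identifies $P$-arrays with proper colorings of $\inc(P)$.

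\begin{definition}\label{def: nuio}
	A \textbf{natural unit interval order} is a poset $P$ on $\{1,\ldots,n\}$ such that $x<_Py$ implies $x<y$, and such that $x'<_Py'$ whenever $x'\le x<_P y\le y'$.
\end{definition}

This is equivalent to the definition in \cite{SW16}. For instance, real numbers $g(1)\le\cdots\le g(n)$ give such an order if we declare $x<_Py$ when $g(y)-g(x)>1$.

\begin{lemma}\label{lem: connected}
	Let $R$ be a nonempty subset of a natural unit interval order $P$, listed in increasing order as integers. If $R$ is connected, then consecutive elements of the list are incomparable. If not, then $R$ is the union of nonempty sets $R'$ and $R''$ with $x<_Py$ for all $x\in R'$ and $y\in R''$.
\end{lemma}
\begin{proof}
	If two consecutive elements are comparable, then cutting the list between them gives such sets $R'$ and $R''$ by Definition \ref{def: nuio}, and $R$ is disconnected. Otherwise the list is a path in $\inc(P)$.
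\end{proof}

\begin{definition}
	Let $P$ be a natural unit interval order. A $P$-array is \textbf{ascending} if for every $r\ge1$ and every $y$ in row $r+1$ there is an $x$ in row $r$ with $x\parallel y$ and $x<y$.
\end{definition}

Hikita builds a standard Young tableau by inserting $1,\ldots,n$ in turn. The entry $y$ goes into column $r$ with positive probability exactly when column $r$ contains no neighbor of $y$, and either $r=1$ or column $r-1$ contains a neighbor of $y$. Taking his columns as our rows, the outcomes of positive probability are the ascending arrays. His formula therefore has the following form.

\begin{theorem}\cite{Hik24}\label{thm: hikita}
	If $P$ is a natural unit interval order, then $c_\lambda(P)$ is a sum of positive rational numbers, one for each ascending $P$-array of weight $\lambda'$.
\end{theorem}

\section{Ladders}\label{sec: ladders}
From now on $P$ is a (3+1)-free poset. The following components underlie the operators of \cite{Ehr22}. We borrow their name from \cite{KP21} and \cite{Sie25}.

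\begin{definition}
	An \textbf{$r$-ladder} of a $P$-array is a connected component of the subgraph of $\inc(P)$ induced on rows $r$ and $r+1$. To \textbf{flip} it is to move each of its elements to the other of these two rows. It is \textbf{rising} if it has more elements in row $r+1$ than in row $r$.
\end{definition}

A flip always produces another $P$-array. Since $P$ is (3+1)-free, an element has at most two neighbors in any row, so every ladder is a path or an even cycle.

\begin{definition}\cite{Sie25}
	A $P$-array is \textbf{strong} if it has no rising $r$-ladder for any $r\ge1$.
\end{definition}

Siegl draws chains as columns, so his strong $P$-tableaux are the transposes of these arrays.

When Ehrhard's $r$th raising operator does not return zero, it flips one rising $r$-ladder \cite{Ehr22}. Strong arrays are therefore highest weight elements of his crystal. The converse fails. Take the natural unit interval order whose incomparability graph is the path $1,2,3,4,5$. The array with rows $\{1,3,5\},\{2\},\{4\}$ is a $P$-tableau, hence a highest weight element, but $\{4\}$ is a rising 2-ladder.

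To see why strong arrays should govern the elementary expansion, consider an array with two rows and flip its ladders of odd size in all possible ways. The generating function of the resulting arrays has the form
\[(x_1x_2)^a(x_1+x_2)^b=e_2(x_1,x_2)^a\,e_1(x_1,x_2)^b,\]
and exactly one of them is strong. With more rows, a flip disturbs the ladders of the neighboring pairs of rows. We will instead join the ladders of all the pairs into paths.

\begin{definition}
	A \textbf{parent map} of a $P$-array is an injection $\pi$, defined on the elements outside row 1, that sends each $y$ in row $r+1$ to an element of row $r$ with $\pi(y)\parallel y$. We call $\pi(y)$ the \textbf{parent} of $y$, and $y$ the \textbf{child} of $\pi(y)$.
\end{definition}

\begin{definition}
	A \textbf{threading} of type $\lambda$ of a graph is a partition of its vertices into paths with $\lambda_1,\lambda_2,\ldots$ vertices, each read from a chosen end, such that for every $r$ the $r$th vertices of the paths are pairwise nonadjacent. The paths need not be induced.
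\end{definition}

\begin{proposition}\label{prop: parent}
	A $P$-array is strong if and only if it has a parent map. There is a strong $P$-array of weight $\lambda'$ if and only if $\inc(P)$ has a threading of type $\lambda$.
\end{proposition}
\begin{proof}
	An $r$-ladder is a path or a cycle that alternates between the two rows. It has a matching covering its elements in row $r+1$ exactly when it is not rising. This proves the first statement.

	Given a parent map, start at each element of row 1 and pass repeatedly to the child. This gives a threading in which the $r$th vertices form row $r$, so the weight is conjugate to the type. Conversely, the $r$th vertices of a threading form a chain, and sending each vertex to its predecessor is a parent map for the array of these chains.
\end{proof}

\section{Ties}\label{sec: ties}
To apply Theorem \ref{thm: hikita} we need to describe how $P$ differs from a unit interval order.

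\begin{definition}
	A \textbf{height function} on a poset $Q$ is a map $g:Q\to\R$ such that
	\begin{enumerate}
		\item $x<_Qy$ if $g(y)-g(x)>1$, and $x\not<_Qy$ if $g(y)-g(x)<1$, and
		\item no three elements have heights $t$, $t+1$ and $t+2$.
	\end{enumerate}
	Two elements are \textbf{tied} if their heights differ by exactly 1. A \textbf{tie} is a pair $(A,B)$ of nonempty sets of the form $A=g^{-1}(t)$ and $B=g^{-1}(t+1)$.
\end{definition}

By (2), different ties are disjoint. Elements of equal height are incomparable, and they have the same relation to every element not tied with them. We may change the relations between $A$ and $B$ arbitrarily, provided that they go from $A$ up to $B$. The result is again a poset with height function $g$, since two steps up a chain gain a height of at least 2.

\begin{theorem}\cite{Gua13},\cite{GMR14}\label{thm: height}
	Every (3+1)-free poset has a height function.
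\end{theorem}

This restates the theorem that every (3+1)-free poset has a part listing. A part listing is a sequence of $N$ parts, each a single vertex on an integer level or a bicolored graph whose color classes lie on two consecutive levels. One has $x<_Py$ exactly when $y$ is at least two levels above $x$, or when $y$ is one level above $x$ and either the part of $x$ comes earlier or $xy$ is an edge of a common part. If $x$ is on level $i$ in the $p$th part, we take $g(x)=i+p/(N+1)$.

Fix a height function $g$ on $P$. For each tie $(A,B)$, choose one of its two sets to be the \textbf{short side} $S$ and the other to be the \textbf{long side} $S'$, so that $|S|\le|S'|$. We write $g(A)$ and $g(B)$ for the two heights.

\begin{definition}
	Let $C$ be a subset of the union of the short sides. Call the elements of $C$ \textbf{open}, and the other elements of short sides \textbf{closed}. The poset $P_C$ has the same elements as $P$, with $x<_Cy$ when $g(y)-g(x)>1$, or when $g(y)-g(x)=1$ and neither $x$ nor $y$ is open.
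\end{definition}

Thus an open element is incomparable to all of the opposite side of its tie, and a closed element is comparable to all of it. Opening an element can only remove relations.

\begin{lemma}\label{lem: PC}
	The elements of $P_C$ can be numbered in weakly increasing order of height so that $P_C$ is a natural unit interval order. Its isomorphism class depends only on the numbers $|C\cap S|$, as $S$ runs over the short sides.
\end{lemma}
\begin{proof}
	Move the height of each closed element by $\epsilon$ away from the opposite side of its tie, and the height of each open element by $\epsilon$ towards it. For small $\epsilon>0$, we have $x<_Cy$ exactly when the new height of $y$ exceeds that of $x$ by more than 1. Number the elements in order of their new heights. For the second statement, permute the elements within each short side.
\end{proof}

A \textbf{selection} $f$ is a choice of an injection $f:S\to S'$ for every tie. Let $C(f)$ be the set of elements $x$ of short sides for which $x\parallel f(x)$ in $P$. The next result is Guay-Paquet's reduction. We include a proof because we need to know exactly which unit interval orders appear.

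\begin{proposition}\cite{Gua13}\label{prop: average}
	The function $X_{\inc(P)}$ is the average of $X_{\inc(P_{C(f)})}$ over all selections $f$. In particular, $c_\lambda(P)\ne0$ if and only if $c_\lambda(P_{C(f)})>0$ for some $f$.
\end{proposition}
\begin{proof}
	We may change the ties one at a time, so consider a single tie $(A,B)$. Let $\mu_j$ be the number of sets of $j$ disjoint comparable pairs between $A$ and $B$. Fix the colors outside $A\cup B$, together with the set of $|A|$ colors used on $A$ and the set of $|B|$ colors used on $B$. These data determine the monomial of a coloring, and whether it is proper on the edges not contained in $A\cup B$. If the two color sets have $j$ colors in common, then there are
	\[\mu_j\,j!\,(|A|-j)!\,(|B|-j)!\]
	ways to distribute the colors properly on $A\cup B$. So the chromatic symmetric function depends on the relations inside the tie only through the numbers $\mu_j$, and it is linear in them.

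	Put $s=|S'|$ and $(s)_j=s(s-1)\cdots(s-j+1)$. If $k(f)$ elements of $S$ are comparable to their images under $f$, then modifying the tie as in $P_{C(f)}$ replaces $\mu_j$ by $\binom{k(f)}{j}(s)_j$. A given set of $j$ disjoint pairs lies in a uniformly random injection with probability $1/(s)_j$. The average of $\binom{k(f)}{j}$ is therefore $\mu_j/(s)_j$, as required.

	The last statement follows because each $c_\lambda(P_{C(f)})$ is nonnegative by Lemma \ref{lem: PC} and Theorem \ref{thm: hikita}.
\end{proof}

A strong array can use a tied pair in two ways. The pair may lie in one row, where it must be comparable, or it may consist of a parent and a child, which must be incomparable. We next separate these two uses.

\begin{definition}
	An element of an array is \textbf{doubled} if it is tied with an element of its own row. A parent and child that are tied form a \textbf{link}. A parent map is \textbf{reduced} if no link contains a doubled element.
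\end{definition}

\begin{lemma}\label{lem: reduce}
	Let $Q$ be $P$ or one of the posets $P_C$. If a $Q$-array has a parent map $\pi$, then it has a reduced parent map all of whose links are links of $\pi$.
\end{lemma}
\begin{proof}
	Suppose $x=\pi(y)$ is tied with $y$, and one of them is doubled.

	If $y$ is tied with $y'$ in its own row, then $g(y')=g(x)$. The element $z=\pi(y')$ is incomparable to $y'$, but it is comparable to $x$, as they are distinct elements of one row. So $z$ is tied with $x$ and $y'$, which means $g(z)=g(y)$. Redefine $\pi(y')=x$ and $\pi(y)=z$.

	Otherwise $x$ is tied with some $x'$ in its own row, and $g(x')=g(y)$. If $x'$ has no child, redefine $\pi(y)=x'$. If $x'$ has a child $z$, then $z$ is incomparable to $x'$ and comparable to $y$, so $g(z)=g(x)$. Redefine $\pi(y)=x'$ and $\pi(z)=x$.

	In each case the new parents have the same heights as their children. We obtain a parent map with fewer links and no new ones, and we repeat until it is reduced.
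\end{proof}

\begin{proposition}\label{prop: necessary}
	If $c_\lambda(P)\ne0$, then there is a strong $P$-array of weight $\lambda'$.
\end{proposition}
\begin{proof}
	By Proposition \ref{prop: average} and Theorem \ref{thm: hikita}, there are a selection $f$ and an ascending $P_C$-array $T$ of weight $\lambda'$, where $C=C(f)$ and $P_C$ is numbered as in Lemma \ref{lem: PC}.

	For each $y$ outside row 1, choose $\pi(y)<y$ in the preceding row and incomparable to $y$. This map is injective. Indeed, if $y<_Cy'$ share a row, then $\pi(y)<y$ gives $\pi(y)<_Cy'$ by Definition \ref{def: nuio}. So $\pi$ is a parent map, and in each of its links the parent has the smaller height. By Lemma \ref{lem: reduce} we may assume that $\pi$ is reduced while keeping this property of its links.

	In a tie $(A,B)$, an element of $A$ can now belong to a link only as a parent, and an element of $B$ only as a child. Hence the links are pairwise disjoint. The tied pairs lying within rows are also pairwise disjoint, and they are disjoint from the links. We may therefore permute each long side so that every pair of either kind becomes a pair $\{x,f(x)\}$. Apply this permutation to $T$ and $\pi$. It is an automorphism of $P_C$, so we still have a $P_C$-array with a parent map.

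	The posets $P$ and $P_C$ agree on all pairs that are not tied. They also agree on the pairs $\{x,f(x)\}$, since $C=C(f)$. So our array is a $P$-array with a parent map, and it is strong by Proposition \ref{prop: parent}.
\end{proof}

\section{Layerings}\label{sec: layers}
For the converse we must turn a strong array into an ascending one. Sorting each path of a threading does not work, because a long path may double back on a shorter one. The following definition isolates the conditions under which sorting does work.

\begin{definition}\label{def: layering}
	Let $Q$ be a poset and $T$ a $Q$-array. A \textbf{layering} of $T$ is an ordered partition $R_1,\ldots,R_m$ of $Q$ into nonempty \textbf{layers} such that
	\begin{enumerate}
		\item $R_i$ has exactly one element in each of rows $1,\ldots,|R_i|$,
		\item $R_i$ is connected, and
		\item if $i<j$, $x\in R_i$ and $y\in R_j$, then $x<_Qy$ whenever $y$ lies in the row of $x$ or in a row numbered higher than $|R_i|$.
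	\end{enumerate}
\end{definition}

\begin{lemma}\label{lem: sort}
	Let $Q$ be a natural unit interval order. If a $Q$-array has a layering, then there is an ascending $Q$-array of the same weight.
\end{lemma}
\begin{proof}
	For each $i$ and $r$, place the $r$th smallest element of $R_i$, in the order of the integers, in row $r$. The row sizes are unchanged by (1). Consecutive elements of a layer are incomparable by (2) and Lemma \ref{lem: connected}. So it suffices to show that the new rows are chains.

	Let $i<j$, and let $x$ and $y$ be the $r$th smallest elements of $R_i$ and $R_j$. Consider the original positions of the $r$ smallest elements of $R_j$. If one of them, say $y'$, was in a row numbered higher than $|R_i|$, then $x<_Qy'\le y$, so $x<_Qy$. Otherwise they occupied $r$ distinct rows that meet $R_i$. By (3) and Definition \ref{def: nuio}, the $r$ elements of $R_i$ in those rows are all less than $y$ in $Q$. One of them is at least $x$ as an integer, so again $x<_Qy$.
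\end{proof}

For example, let $Q$ be the natural unit interval order on $\{1,\ldots,6\}$ with incomparable pairs $12,23,34,35,45,56$. The first array in Fig. \ref{fig: sort} is strong, with paths $(1)$, $(3,2)$ and $(6,5,4)$. Sorting these paths would put $1$ and $2$ in the same row. The sets $\{1,2\},\{3,4,5\},\{6\}$ form a layering, however, and sorting them gives the second array.

\begin{figure}[ht]
	\[
	\begin{array}{ccc}1&3&6\\2&5&\\4&&\end{array}
	\hspace{80pt}
	\begin{array}{ccc}1&3&6\\2&4&\\5&&\end{array}
	\]
	\caption{\label{fig: sort}A strong array (left) and the ascending array obtained from its layering (right).}
\end{figure}

We will construct a layering by repeatedly removing the least elements of the first few rows. When there are ties, we must also choose the poset $P_C$ in which this takes place.

Let $T$ be a $P$-array with a reduced parent map $\pi$. A \textbf{zigzag} is a maximal sequence $v_0,\ldots,v_t$ with $t\ge1$ in which $v_{i-1}=\pi(v_i)$ and $v_{i-1}$ is tied with $v_i$ for each $i$. Zigzags are pairwise disjoint, contain no doubled elements, and alternate between the two sides of a tie. A zigzag is \textbf{heavy} if both $v_0$ and $v_t$ lie on the short side.

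\begin{definition}
	A set $C$ of open elements \textbf{fits} $(T,\pi)$ if
	\begin{enumerate}[(F1)]
		\item no doubled element is open, and
		\item every element of a zigzag that lies on the short side is open, except possibly the last element of a heavy zigzag.
	\end{enumerate}
	A closed element of a zigzag is a \textbf{defect}.
\end{definition}

By (F1), $T$ is a $P_C$-array. By (F2), a parent and its child are incomparable in $P_C$ unless the child is a defect. We have to allow defects because an injection $S\to S'$ cannot use links to match all the short-side elements of a heavy zigzag.

\begin{lemma}\label{lem: fit}
	There are a selection $f$ and a set $C$ fitting $(T,\pi)$ such that $|C\cap S|=|C(f)\cap S|$ for every short side $S$.
\end{lemma}
\begin{proof}
	Fix a tie, and suppose $j$ rows meet both of its sides. From each of its zigzags $v_0,\ldots,v_t$ choose $\lfloor(t+1)/2\rfloor$ disjoint links, and let $d$ be the total number chosen. These $d$ incomparable pairs and the $j$ comparable pairs within rows are pairwise disjoint, so they extend to an injection $f:S\to S'$. We have
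	\[d\le|C(f)\cap S|\le|S|-j.\]
	Condition (F2) requires exactly $\lfloor(t+1)/2\rfloor$ specified elements of each zigzag to be open, for a total of $d$. Condition (F1) requires $j$ other elements of $S$ to be closed. So we can choose $C\cap S$ of the required size.
\end{proof}

\begin{proposition}\label{prop: peel}
	Suppose $C$ fits $(T,\pi)$. Then there is a set $C^*$ of open elements, with $|C^*\cap S|=|C\cap S|$ for every short side $S$, such that $T$ is a $P_{C^*}$-array that has a layering with respect to $P_{C^*}$.
\end{proposition}
\begin{proof}
	We remove layers $R_1,R_2,\ldots$ one at a time, modifying $C$ as we go. Let $Y$ be the set of elements not yet removed. The word ``doubled'' always refers to the original array, while children and zigzags are taken within $Y$. We maintain the following conditions, which hold initially.
	\begin{enumerate}[(a)]
		\item The parent of an element of $Y$ lies in $Y$.
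		\item The numbers $|C\cap S|$ have their original values, and (F1) and (F2) hold.
		\item Each removed layer $R_h$ has exactly one element in each of rows $1,\ldots,|R_h|$ and is connected in $P_C$. Moreover, $x<_Cy$ whenever $x\in R_h$, $y\notin R_1\cup\cdots\cup R_h$, and $y$ lies in the row of $x$ or in a row numbered higher than $|R_h|$.
	\end{enumerate}
	When $Y$ is empty, these conditions prove the proposition. So assume $Y$ is nonempty. By (a), the rows meeting $Y$ are $1,\ldots,k$ for some $k$. Let $m_r$ be the least element of $Y$ in row $r$. We will use repeatedly that heights of distinct elements of a row differ by at least 1, while heights of a parent and child differ by at most 1.

	We first claim that for $r<k$,
	\begin{equation}\label{eq: minima}
		\text{if }\pi(m_{r+1})\ne m_r,\text{ then }g(m_{r+1})\ge g(m_r)\text{ and }m_r\text{ has no child.}
	\end{equation}
	Indeed, in this case $g(m_{r+1})\ge g(\pi(m_{r+1}))-1\ge g(m_r)$. If $m_r$ had a child $y$, then $y\ne m_{r+1}$ and
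	\[g(y)\ge g(m_{r+1})+1\ge g(m_r)+1\ge g(y).\]
	Equality would hold throughout, making $y$ a doubled element of a link. This is impossible because $\pi$ is reduced. In particular, the only possible child of $m_r$ is $m_{r+1}$.

	Now we choose the next layer. Let $D$ be the set of defects $m_{r+1}$ with $\pi(m_{r+1})=m_r$, and put $C^+=C\cup D$. The rows of $T$ are still chains in $P_{C^+}$, since defects are not doubled. By (F2), $m_r$ and $m_{r+1}$ are incomparable in $P_{C^+}$ whenever they are parent and child. Together with \eqref{eq: minima}, this shows that we never have $m_{r+1}<_{C^+}m_r$.

	Let $\ell\ge1$ be minimal such that every element of $Y$ in a row numbered higher than $\ell$ is greater in $P_{C^+}$ than each of $m_1,\ldots,m_\ell$. Such an $\ell$ exists, since $k$ has this property. The next layer is
	\[R=\{m_1,\ldots,m_\ell\}.\]
	The element $m_\ell$ has no child, as a child would be $m_{\ell+1}$ and would be incomparable to it. Hence every child of an element of $R$ lies in $R$, and removing $R$ preserves (a).

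	The set $R$ is connected in $P_{C^+}$. Otherwise, Lemmas \ref{lem: connected} and \ref{lem: PC} split it into nonempty sets $R'$ and $R''$, with all of $R'$ less than all of $R''$. Since we never have $m_{r+1}<_{C^+}m_r$, we must have $R'=\{m_1,\ldots,m_s\}$ for some $s<\ell$. Every element of $Y$ in rows $s+1,\ldots,\ell$ is greater than or equal to an element of $R''$, so it is greater than all of $R'$. The same holds in the later rows by the choice of $\ell$. This contradicts the minimality of $\ell$.

	Next we update $C$. Call a tie $(A,B)$ with short side $S$ \textbf{bridged} if $R$ contains an element of $C\cap S$, or an element whose height lies strictly between $g(A)$ and $g(B)$. We make no change in a bridged tie. In each other tie, for every $y\in D\cap R\cap S$ we open $y$ and close $w=\pi(\pi(y))$. The element $w$ exists and belongs to $C\cap S$, since $y$ is the last element of a heavy zigzag. It is not in $R$, since the tie is not bridged. Different elements $y$ lie in different zigzags and so give different elements $w$. Let $C'$ be the new set of open elements, and note that $C'\subseteq C^+$. It remains to verify (b) and (c) for $C'$ and $Y\setminus R$.

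	The numbers of open elements are unchanged, and (F1) holds because only defects were opened. Since $R$ contains the children of its elements, removing it deletes a final segment, possibly empty, from each zigzag. An old defect outside $R$ therefore still ends the same heavy zigzag. For a newly closed element $w$, the child $\pi(y)$ has been removed. So $w$ either ends a heavy zigzag or no longer belongs to any zigzag. This proves (b).

	We check (c) for the new layer $R$. The required relations within rows hold because each $m_r$ is least. The relations with later rows hold in $P_{C^+}$, and hence in $P_{C'}$. In passing from $P_{C^+}$ to $P_{C'}$, the only edges lost inside $R$ join the two sides of a bridged tie $(A,B)$. An element $z\in R$ that witnesses the bridging is incomparable in $P_{C'}$ to every other element of $A\cup B$. Each lost edge can thus be replaced by a path through $z$, and $R$ remains connected.

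	Finally, we check (c) for an earlier layer $R_h$. It remains connected, since only elements of $Y$ were opened or closed. Suppose that a required relation $x<_Cy$ with $x\in R_h$ has been lost. Then $y$ has just been opened, and $x\in A$ and $y\in B=S$ for a tie $(A,B)$ that is not bridged. Write $y=m_{r+1}$, so that $m_r=\pi(y)\in A$. As $y$ is not doubled, it does not share a row with $x$, so $r+1>|R_h|$. The elements $m_r$ and $x$ have the same height and are incomparable. By (c), this forces $r=|R_h|$, and $x$ lies in a row $p<r$. Again by (c), $x<_Cm_p$, so $g(m_p)\ge g(B)$.

	Let $d$ be the largest index with $p\le d<r$ and $g(m_d)>g(A)$. Then $g(m_{d+1})\le g(A)<g(m_d)$, so \eqref{eq: minima} gives $m_d=\pi(m_{d+1})$. Consequently
	\[g(A)<g(m_d)\le g(m_{d+1})+1\le g(B).\]
	If $g(m_d)<g(B)$, then $m_d\in R$ shows that the tie is bridged. If $g(m_d)=g(B)$, then $m_d\in S$ is the parent in a link. It is therefore not the last element of its zigzag, so it is open by (F2), and again the tie is bridged. This contradiction completes the verification of (c).
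\end{proof}

\begin{remark}
	If $P$ is a unit interval order, we can choose $g$ without ties. There are then no open elements or defects, and the proof ends once $R$ has been shown to be connected.
\end{remark}

\section{Nonvanishing}\label{sec: nonvanishing}
We can now state and prove the criterion.

\begin{theorem}\label{thm: main}
	Let $P$ be a (3+1)-free poset and let $\lambda$ be a partition of $|P|$. The following are equivalent.
	\begin{enumerate}[(i)]
		\item The coefficient of $e_\lambda$ in $X_{\inc(P)}$ is nonzero.
		\item There is a strong $P$-array of weight $\lambda'$.
		\item The graph $\inc(P)$ has a threading of type $\lambda$.
	\end{enumerate}
\end{theorem}
\begin{proof}
	Proposition \ref{prop: parent} shows that (ii) and (iii) are equivalent, and Proposition \ref{prop: necessary} shows that (i) implies (ii).

	Let $T$ be a strong $P$-array of weight $\lambda'$. It has a reduced parent map by Proposition \ref{prop: parent} and Lemma \ref{lem: reduce}. Take $f$ and $C$ as in Lemma \ref{lem: fit}, and then $C^*$ as in Proposition \ref{prop: peel}. By Lemma \ref{lem: PC}, we may regard $P_{C^*}$ as a natural unit interval order, and it is isomorphic to $P_{C(f)}$. Lemma \ref{lem: sort} gives an ascending $P_{C^*}$-array of weight $\lambda'$. Therefore
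	\[c_\lambda(P_{C(f)})=c_\lambda(P_{C^*})>0\]
	by Theorem \ref{thm: hikita}, and (i) follows from Proposition \ref{prop: average}.
\end{proof}

For a natural unit interval order, the \textbf{chromatic quasisymmetric function} $X_{\inc(P)}(x,q)$ weights each proper coloring $\kappa$ by $q$ raised to the number of edges $\{u,v\}$ with $u<v$ and $\kappa(u)<\kappa(v)$ \cite{SW16}. This is the setting of Siegl's conjecture.

\begin{corollary}
	Let $P$ be a natural unit interval order. The coefficient of $e_\lambda$ in $X_{\inc(P)}(x,q)$ is a nonzero polynomial in $q$ if and only if there is a strong $P$-array of weight $\lambda'$.
\end{corollary}
\begin{proof}
	Hikita's formula expresses this coefficient as a sum, over the ascending arrays of weight $\lambda'$, of rational functions that are positive for all $q>0$ \cite{Hik24}. So the coefficient is nonzero exactly when its value at $q=1$ is, and Theorem \ref{thm: main} applies.
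\end{proof}

A threading is easy to verify. The next corollary shows that we should not expect a criterion that is also easy to test.

\begin{corollary}
	Deciding whether $c_\lambda(P)\ne0$, given a (3+1)-free poset $P$ and a partition $\lambda$, is NP-complete.
\end{corollary}
\begin{proof}
	A threading is a certificate, so the problem is in NP. For hardness we use \textsc{3-Partition}, which is NP-complete even with its input written in unary \cite{GJ79}. An instance consists of $3m$ integers $\lambda_i$ with sum $mb$ and $b/4<\lambda_i<b/2$, and asks whether they can be divided into $m$ groups of sum $b$. After doubling all the numbers, we may assume that each $\lambda_i$ is at least 2.

	Let $P$ be a natural unit interval order whose incomparability graph consists of $m$ disjoint paths with $b$ vertices each. Every path of a threading lies in one component, so a threading of type $\lambda$ gives the required groups. Conversely, given the groups, cut each component into consecutive blocks of the corresponding sizes and read all the blocks from left to right. The $r$th vertices of two blocks in one component are at distance at least 2, so we obtain a threading.
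\end{proof}

Theorem \ref{thm: main} does not extend to all claw-free graphs. The net, which is a triangle with a pendant vertex attached at each corner, has coefficient $-6$ on $e_{33}$, yet it cannot be partitioned into two paths with three vertices. It would be interesting to know whether the criterion holds for proper circular arc graphs, which Vailaya has shown to be $e$-positive \cite{Vai26}. We also leave open Siegl's inequality, which at $q=1$ says that $c_\lambda(P)$ is at least the number of strong arrays of weight $\lambda'$. Our construction can send many strong arrays to the same ascending array, and a proof along these lines would have to compare the sizes of these fibers with the terms of Hikita's formula.

\end{document}
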